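\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Rand}{Rand}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rk}{rk}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Limits of Randomization in Ultrametric Task Systems\\ via Helly Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metrical task systems with a prescribed set of allowed tasks express paging, weighted and generalized $k$-server, and many other online problems. We ask how much randomization can help in such a system. Our main result is that on ultrametrics it saves at most one exponential: if the randomized competitive ratio is at most $\rho$ whenever all costs are raised to a common power, then the deterministic ratio is $2^{O(\rho)}$. The bound is independent of the number of states, tasks and distance scales. It is tight up to the constant in the exponent, and no bound holds if the costs cannot be rescaled.

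The proof goes through an offline parameter of the system, its Helly number $h$. Every randomized algorithm can be made deterministic at a loss of $O(h)$. In the other direction, a dichotomy theorem shows that the system contains an evasion game on at least $h$ points. After rescaling, this gives a deterministic lower bound of $h-1$ and a randomized lower bound of $\Omega(\log h)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Understanding the power of randomization is a basic goal of competitive analysis. Against adaptive adversaries there is a general answer. Ben-David et al.~\cite{BBKTW94} showed that a $c$-competitive algorithm against adaptive online adversaries yields a $c^2$-competitive deterministic one. Against the standard oblivious adversary, the gap between the two ratios has been determined one problem at a time.

\paragraph{Task systems.}
In a metrical task system \cite{BLS92}, an algorithm moves in a finite metric space of states. Each task specifies a service cost for every state, and the algorithm pays for movement and service. Most concrete problems allow only a small set of tasks \cite{BI97,BR20}. In a server problem, for instance, the states are configurations, and a task forbids the configurations that miss the request. This restriction is why their competitive ratios can be independent of the number of states.

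We consider arbitrary sets of tasks on \emph{ultrametrics}, where $d(x,z)\le\max\{d(x,y),d(y,z)\}$, and on weighted products of ultrametrics.

\paragraph{Previous bounds.}
If all tasks are allowed on $n$ states, the deterministic ratio is $2n-1$ \cite{BLS92} and the randomized ratio is $\Omega(\log n)$ \cite{BCR23}. For paging, the two ratios are $k$ and the harmonic number $H_k$ \cite{ST85,FKL91,MS91}. For weighted $k$-server on uniform metrics they are $2^{2^{\Theta(k)}}$ \cite{FR94,BEK17} and $2^{\Theta(k)}$ \cite{AC21,Hwa26}. For generalized $k$-server, Celli et al.~\cite{CCD26} recently proved a deterministic lower bound that is a tower of twos of height $k$, and a randomized one of height $k-1$. Each of these randomized lower bounds needed its own construction.

\paragraph{Can the gap be more than exponential?}
A folklore rule says that the randomized ratio is polylogarithmic in the deterministic one (see \cite{GSU26}). As an upper bound the rule is false, since randomization hardly helps in some systems \cite{BR20}. We study the other half of the rule: must the randomized ratio be at least logarithmic in the deterministic one? We know of no earlier result of this kind for arbitrary sets of tasks.

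If the costs are fixed, the answer is no. Take $n$ states at mutual distance $1$, and for each state $a$ a task that costs $1$ at $a$ and $1/n$ elsewhere. On $T$ tasks the optimum lies between $T/n$ and $2T/n+1$. Staying at a uniformly random state is $2$-competitive, while a deterministic algorithm can be forced to pay $T$.

This example relies on the value $1/n$ being tuned to the number of states. Problems with arbitrary weights, or on arbitrary ultrametrics, do not allow such tuning, because the scales can be pulled apart. We settle the question for all systems in which this is possible.

\subsection{Our Results}

Let $\Det(\cS)$ and $\Rand(\cS)$ be the deterministic and randomized competitive ratios of a finite task system $\cS$ on an ultrametric. For $p\ge1$, let $\cS^p$ be obtained by raising all distances and service costs to the power $p$. It is again a system on an ultrametric.

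\begin{theorem}\label{thm:main}
Let $\cS$ be a finite task system on an ultrametric. If $\Rand(\cS^p)\le\rho$ for all $p\ge1$, then $\Det(\cS^p)\le 36\rho\,e^{24\rho}$ for all $p\ge 1$.
\end{theorem}

The exponential is necessary. Paging with $k+1$ pages is a system on a uniform metric, is unchanged by taking powers, and has ratios $k$ and $H_k$.

\paragraph{The Helly number.}
Theorem~\ref{thm:main} follows from a more precise statement. In Section~\ref{sec:patterns} we define the Helly number of $\cS$, an integer that depends only on the relative order of the costs. In particular, it is the same for all $\cS^p$.

\begin{theorem}\label{thm:helly}
Let $\cS$ be a finite task system on an ultrametric, with Helly number $h$. Then
\begin{enumerate}[(i)]
\item $\Det(\cS)\le 36h\cdot\Rand(\cS)$;
\item $\liminf_{p\to\infty}\Rand(\cS^p)\ge(\ln h)/24$;
\item $\liminf_{p\to\infty}\Det(\cS^p)\ge h-1$.
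\end{enumerate}
\end{theorem}

Under the hypothesis of Theorem~\ref{thm:main}, part (ii) gives $h\le e^{24\rho}$, and part (i) applied to $\cS^p$ gives the conclusion. By parts (i) and (iii), the worst deterministic ratio lies between $h-1$ and $36h\rho$. So when randomization helps exponentially, an offline quantity determines the deterministic ratio up to a logarithmic factor.

\paragraph{Weighted products.}
In problems with several servers, the costs of the servers add up. Our bound extends to this setting at the loss of a factor $k$. A \emph{request} is a task with values in $\{0,\infty\}$.

\begin{theorem}\label{thm:product}
Let $(X_1,d_1),\dots,(X_k,d_k)$ be finite ultrametrics, and fix any set of requests on $X_1\times\dots\times X_k$. Consider the metrics $\sum_i a_id_i^{\,p}$, where $a_1,\dots,a_k>0$ and $p\ge1$. If the randomized ratio is at most $\rho$ for each of them, then the deterministic ratio is at most $36k\rho\,e^{24\rho}$ for each of them.
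\end{theorem}

If the $d_i$ are uniform, the exponent $p$ plays no role and the hypothesis concerns only the weights.

The theorem converts deterministic lower bounds into randomized ones as a black box, and two known results become special cases. The $\Omega(2^{2^{k-4}})$ bound of Bansal, Eli\'a\v{s} and Koumoutsos \cite{BEK17} for weighted $k$-server implies the randomized $\Omega(2^k)$ bound of Ayyadevara and Chiplunkar \cite{AC21}. Likewise, the deterministic tower bound of \cite{CCD26}, whose spaces are within a factor $2$ of ultrametrics, implies their randomized one.

\subsection{Related Work}\label{sec:related}

Hierarchical service patterns and their feasible labelings were introduced in \cite{BEK17} for weighted $k$-server. That paper proves a dichotomy theorem on the feasible labels of a root, and uses patterns for both upper and lower bounds. We adapt these notions to arbitrary task systems.

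The work closest to ours is that of Celli et al.~\cite{CCD26}, who showed, concurrently with Bienkowski \cite{Bie26}, that generalized $k$-server is competitive. Their Witness Lemma bounds the size of obstructions to a Lipschitz selection for that problem. They combine it with sampling to obtain a selector, which they also use for derandomization. Our proof of Theorem~\ref{thm:helly}(i) applies this idea to the tree of all task sequences. Our main contribution is the converse: in any system, a large minimal obstruction is itself a hard online instance.

The recursion in our randomized lower bound follows Blum et al.~\cite{BKRS00} and Bartal, Bollob\'as and Mendel \cite{BBM06}. The split into a balanced and a two-child case comes from the latter. The deterministic lower bound uses the averaging technique of \cite{MMS90}, with reference solutions that move on small scales as in \cite{CCD26}. All statements that we need are proved below.

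\subsection{Notation and Preliminaries}

\paragraph{Problem definition.}
A task system $\cS=(X,d,\cT)$ consists of a finite metric space $(X,d)$ with $|X|\ge2$ and a finite set $\cT$ of tasks $\tau\colon X\to[0,\infty]$, none identically $\infty$. On receiving $\tau$ in state $x$, an algorithm moves to a state $x'$ and pays $d(x,x')+\tau(x')$. A randomized algorithm is a distribution over deterministic online algorithms. It is $c$-competitive if its expected cost on every sequence $\sigma$ is at most $c\cdot\OPT(\sigma)$ plus a constant independent of $\sigma$. The ratios $\Det(\cS)$ and $\Rand(\cS)$ are the infima of such $c\ge1$.

\paragraph{Levels and clusters.}
From now on $d$ is an ultrametric. Let $0=w_0<w_1<\dots<w_L$ be the finite values taken by $d$ and by the tasks. A \emph{level-$\ell$ cluster} is a class of the equivalence relation $d(x,y)\le w_\ell$. Level-$0$ clusters are single states, and $X$ is the only level-$L$ cluster. A move out of a level-$\ell$ cluster has length at least $w_{\ell+1}$.

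\section{Overview}

It helps to start with requests on a uniform metric, viewed as sets of allowed states. Here $h$ is the usual Helly number: the largest size of a minimal family of requests with empty intersection.

Suppose that a randomized algorithm has a small probability, of order $1/h$, of moving during some period. Then any $h$ requests of the period have a common state, and hence all of them do. This is the source of the upper bound.

For the lower bound, take a minimal family of $h$ requests with empty intersection. Every state violates one of them, and for each of them some state violates only that one. So the system contains the \emph{evasion game} on $h$ points, in which each request forbids a single point. This game is paging with $h$ pages and a cache of size $h-1$.

\paragraph{The combinatorial problem.}
With many scales, families of requests become trees of tasks, called service patterns. A minimal infeasible pattern still has, for each leaf, a labeling that violates only that leaf. But the labelings for two neighboring leaves may be far apart. The online algorithm could then switch between these leaves much more cheaply than the adversary.

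Our dichotomy theorem (Section~\ref{sec:dichotomy}) removes this difficulty. By duplicating parts of an infeasible pattern and pruning the copies differently, we obtain a \emph{trap}. In a trap, these labelings lie in clusters that are nested in the same way as the tree. The construction loses nothing from one level to the next, which is essential as the number of levels is unbounded.

\paragraph{Lower bounds.}
A trap simulates an evasion game on its leaves, with one overhead. Whenever the tasks switch between two subtrees, the adversary pays on the next smaller scale. For this reason we cannot quote a lower bound for evasion as a black box. In Section~\ref{sec:lb} we build a random sequence that switches rarely, and the overhead vanishes as $p\to\infty$.

\paragraph{Upper bound.}
In Section~\ref{sec:ub} we cut the tree of all task sequences into nested blocks, according to the expected number of expensive steps of a randomized algorithm. The blocks form service patterns. A random run of the algorithm labels any $h$ leaves feasibly with positive probability, so the patterns are feasible. Since they cover all possible futures, a feasible labeling is a deterministic online algorithm.

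\section{Service Patterns}\label{sec:patterns}

\begin{definition}[Service pattern]
A pattern of level $\ell\le L$ is a finite rooted tree whose nodes have nonnegative levels. The root has level $\ell$, and each child is one level below its parent. Every leaf $v$ carries a task $\tau_v$. Leaves may occur at any level, and $\ell(v)$ denotes the level of $v$.
\end{definition}

\begin{definition}[Feasible labeling]
A labeling assigns a state $x_v$ to every leaf $v$. It is feasible if
\begin{enumerate}
\item[(F1)] $\tau_v(x_v)\le w_{\ell(v)}$ for every leaf $v$, and
\item[(F2)] $d(x_u,x_v)<w_j$ whenever the lowest common ancestor of distinct leaves $u,v$ has level $j$.
\end{enumerate}
\end{definition}

A pattern is feasible if it has a feasible labeling. A \emph{subpattern} consists of a nonempty set of leaves together with their ancestors.

\begin{definition}[Helly number]
The Helly number of $\cS$ is the least $h\ge1$ such that every infeasible pattern of level $L$ has an infeasible subpattern with at most $h$ leaves.
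\end{definition}

Corollary~\ref{cor:trap} will show that $h$ is finite.

\paragraph{Feasible sets.}
For a pattern $P$ of level $\ell$, let $F(P)$ be the union of those level-$\ell$ clusters that contain all labels of some feasible labeling. A pattern of level $L$ has $F(P)=X$ or $F(P)=\emptyset$. By the children of $P$ we mean the subtrees at the children of its root.

\begin{observation}\label{obs:rec}
If $P$ has level $\ell$ and children $P_1,\dots,P_b$, then $F(P)$ is the union of the level-$\ell$ clusters that meet $\bigcap_iF(P_i)$.
\end{observation}
\begin{proof}
By (F2), a feasible labeling of $P$ is the same as a collection of feasible labelings of $P_1,\dots,P_b$ inside a common cluster of level $\ell-1$.
\end{proof}

Let $Q$ and $P$ have the same level. We say that $Q$ \emph{maps into} $P$ if some map from the nodes of $Q$ to those of $P$ preserves the root and the parent relation, and sends every leaf to a leaf with the same task. The map need not be injective. This relation is transitive.

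\begin{observation}\label{obs:map}
If $Q$ maps into $P$, then $F(P)\subseteq F(Q)$.
\end{observation}
\begin{proof}
Given a feasible labeling of $P$, give each leaf of $Q$ the label of its image. Condition (F1) is preserved. So is (F2), as the map cannot raise the level of a lowest common ancestor.
\end{proof}

\paragraph{Traps.}
Our lower bounds use infeasible patterns of the following special form.

\begin{definition}[Trap]
Let $C$ be a level-$\ell$ cluster. A pattern $U$ of level $\ell$ is a trap for $C$ if $F(U)\cap C=\emptyset$ and one of the following holds:
\begin{itemize}
\item $U$ is a single leaf;
\item $U$ has children $U_1,\dots,U_b$, and there are level-$(\ell-1)$ clusters $C_1,\dots,C_b\subseteq C$ such that $U_i$ is a trap for $C_i$, and $C_i\subseteq F(U_j)$ for all $j\ne i$.
\end{itemize}
\end{definition}

The clusters $C_i$ are disjoint, since $F(U_i)$ misses $C_i$ and contains the others. By induction, a trap for $C$ has at most $|C|$ leaves.

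\section{Online Lower Bounds}\label{sec:lb}

In this section we turn a trap into hard task sequences.

\begin{theorem}\label{thm:lb}
If there is a trap for $X$ with $N\ge2$ leaves, then
\[
\liminf_{p\to\infty}\Rand(\cS^p)\ge\frac{\ln N}{24}
\qquad\text{and}\qquad
\liminf_{p\to\infty}\Det(\cS^p)\ge N-1 .
\]
\end{theorem}

Throughout the section, costs are measured in $\cS^p$. The notation $o(\cdot)$ refers to $p\to\infty$, with $\cS$ and the trap fixed. Put $w_{L+1}=w_L+1$ and $W_\ell=w_\ell^p$, so that $W_\ell=o(W_{\ell+1})$. Write $r(N)=(\ln N)/24$.

\subsection{Randomized algorithms}

For the induction we give the online algorithm an extra option. An algorithm with \emph{quitting price} $Z$ may at any moment pay $Z$ and skip all tasks that it has not yet served.

\begin{lemma}\label{lem:attack}
Let $U$ be a trap with $N$ leaves for a level-$\ell$ cluster $C$. There is a random finite task sequence, called the attack on $U$, with the following properties.
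\begin{enumerate}[(a)]
\item From any state outside $F(U)$, every deterministic online algorithm with quitting price $W_{\ell+1}$ has expected cost at least $(1-o(1))W_{\ell+1}$.
\item From any state in $F(U)$, every outcome of the attack can be served at cost $o(W_{\ell+1})$ without leaving the level-$\ell$ cluster of that state.
\item If $N\ge2$, then from any state in $C$ the attack can be served offline, without leaving $C$, at expected cost at most $(1+o(1))W_{\ell+1}/r(N)$.
\end{enumerate}
\end{lemma}

This implies the first bound of Theorem~\ref{thm:lb}. If $U$ is a trap for $X$, then (a) and (c) apply from every state. On $n$ independent attacks, every online algorithm therefore pays at least $(1-o(1))nW_{L+1}$ in expectation, while the expected optimum is at most $(1+o(1))nW_{L+1}/r(N)$. Letting $n\to\infty$ for fixed $p$ gives $\Rand(\cS^p)\ge(1-o(1))r(N)$.

The offline bound in (c) rests on a statement about a single level, which we prove in Section~\ref{sec:onelevel}. We use the convention $1/0=\infty$.

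\begin{lemma}\label{lem:onelevel}
Let $N_1,\dots,N_b$ be positive integers with sum $N\ge2$. There is a nonempty set $S\subseteq\{1,\dots,b\}$ such that, for independent uniform indices $i_1,\dots,i_m\in S$,
\[
\E\min_{z\in S^m}\Big(\big|\{t<m: z_t\ne z_{t+1}\}\big|+\sum_{t:\,z_t=i_t}\frac1{r(N_{z_t})}\Big)\le\frac{m}{|S|\,r(N)}+O(1).
\]
The constant in $O(1)$ does not depend on $m$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:attack}]
If $U$ is a leaf, the attack consists of its task $\tau$. Outside $F(U)$, an algorithm must quit, leave its level-$\ell$ cluster, or serve $\tau$ at cost at least $W_{\ell+1}$. This gives (a). Inside $F(U)$ the task can be served within the cluster at cost at most $2W_\ell$, which gives (b).

Now let $U$ have children $U_1,\dots,U_b$, with clusters $C_i$ and with $N_i$ leaves. Take $S$ from Lemma~\ref{lem:onelevel}, or $S=\{1\}$ if $N=1$, and put $s=|S|$. A \emph{round} consists of one attack on each $U_j$ with $j\notin S$, followed by an attack on $U_i$ for a uniformly random $i\in S$. The attack on $U$ consists of
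\[
m=\big\lfloor s\,(W_{\ell+1}/W_\ell-1)\big\rfloor
\]
rounds, with all random choices independent. Note that $mW_\ell/s=(1-o(1))W_{\ell+1}$.

\medskip\noindent\emph{Property (a).}
By induction, choose $\gamma=(1-o(1))W_\ell/s$ with $0\le\gamma\le W_\ell/s$ such that $s\gamma$ is a valid lower bound in (a) for every child. We first show that one round costs at least $\gamma$ in expectation from any $x\notin F(U)$, even with quitting price $W_\ell$.

By Observation~\ref{obs:rec}, $x\notin F(U_i)$ for some $i$. With probability at least $1/s$, the round contains an attack on $U_i$. Condition on this event and on everything before that attack. If the algorithm has already quit or left the level-$(\ell-1)$ cluster of $x$, it has paid at least $W_\ell\ge s\gamma$. Otherwise it is still outside $F(U_i)$, and it pays at least $s\gamma$ in expectation during the attack.

Next we show by induction on $j\le m$ that $j$ rounds cost at least $j\gamma$ in expectation from any $x\notin F(U)$, with quitting price $W_{\ell+1}$. Say that the algorithm \emph{escapes} when it quits or leaves the level-$\ell$ cluster of $x$. An escape costs at least $W_{\ell+1}\ge W_\ell+m\gamma$. If it happens in the first round, charge $W_\ell$ of it to that round and the remainder to the later rounds.

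The charge of the first round is now the cost of an algorithm with quitting price $W_\ell$, so its expectation is at least $\gamma$. After an escape in the first round, the later rounds are charged at least $(j-1)\gamma$. Without one, the algorithm starts the second round outside $F(U)$, and the same bound holds in expectation by induction. The case $j=m$ is (a).

\medskip\noindent\emph{Property (b).}
By Observation~\ref{obs:rec}, one move of cost at most $W_\ell$ reaches a level-$(\ell-1)$ cluster contained in every $F(U_i)$. There each of the at most $mb$ attacks on children can be served at cost $o(W_\ell)$, without leaving this cluster. The total is $W_\ell+mb\cdot o(W_\ell)=o(W_{\ell+1})$.

\medskip\noindent\emph{Property (c).}
Let $i_1,\dots,i_m$ be the indices drawn in the rounds, and let $z$ attain the minimum in Lemma~\ref{lem:onelevel}. Serve round $t$ inside $C_{z_t}$. The initial move and each change of cluster cost at most $W_\ell$.

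An attack on $U_j$ with $j\ne z_t$ costs $o(W_\ell)$, because $C_{z_t}\subseteq F(U_j)$. An attack on $U_{z_t}$ occurs only if $i_t=z_t$. In that case $N_{z_t}\ge2$, since the minimum is finite. The attack is independent of the indices and of the earlier attacks, so by induction its expected cost is at most $(1+o(1))W_\ell/r(N_{z_t})$. Altogether the expected cost is at most
\[
(1+o(1))\,W_\ell\Big(\frac{m}{s\,r(N)}+O(1)\Big)+mb\cdot o(W_\ell)=(1+o(1))\frac{W_{\ell+1}}{r(N)}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:onelevel}}\label{sec:onelevel}

The case $b=1$ is immediate, so let $b\ge2$. Put $r_i=r(N_i)$, $R=r(N)$ and $\pi_i=N_i/N$, and assume that $\pi_1\ge\dots\ge\pi_b$. The set $S$ will have at least two elements.

\paragraph{The potential.}
Maintain numbers $V_i$ for $i\in S$, initially zero. When index $i$ is drawn, replace $V_i$ by
\[
\min\Big\{V_i+1/r_i,\ 1+\min_{j\in S\setminus\{i\}}V_j\Big\}.
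\]
Each $V_i$ is the cost of some way to process the indices so far and then be at $i$. The $V_i$ never decrease, and any two differ by at most $1$. For parameters $\eta>0$ and $a_i>0$, let
\[
\Phi=-\frac1\eta\ln\sum_{i\in S}a_ie^{-\eta V_i},
\qquad
y_i=\frac{a_ie^{-\eta V_i}}{\sum_{j\in S}a_je^{-\eta V_j}} .
\]
Since $\Phi=\min_iV_i+O(1)$, it suffices to bound the expected increase of $\Phi$ in one step by $1/(|S|R)$.

If $i$ is drawn, $\Phi$ increases by at most $g(\eta/r_i)/\eta$, where $g(t)=-\ln(1-y_i+y_ie^{-t})$. Using $e^t-1\ge t+t^2/2$ for $t\ge0$, we get
\[
g'(t)=\frac{y_i}{1+(1-y_i)(e^t-1)}\le\frac{y_i}{\big(1+(1-y_i)t/2\big)^2}.
\]
Integrating from $0$ to $\eta/r_i$, which may be infinite, bounds the increase by
\[
\frac{y_i}{r_i+\eta(1-y_i)/2}.
\]
We will choose the parameters so that, at all times,
\begin{equation}\label{eq:goal}
\eta(1-y_i)\ \ge\ \tfrac1{12}\ln(1/\pi_i)\ =\ 2(R-r_i)\qquad\text{for all }i\in S .
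\end{equation}
The increase is then at most $y_i/R$, and averaging over $i\in S$ finishes the proof.

\paragraph{Case 1: $\pi_s\ge s^{-4}$ for some $s\ge2$.}
Take $S=\{1,\dots,s\}$, $a_i=1$ and $\eta=\ln s$. Any two of the $y_i$ are within a factor $s$ of each other, so $y_i\le s/(2s-1)\le2/3$. Hence $\eta(1-y_i)\ge\frac13\ln s\ge\frac1{12}\ln(1/\pi_i)$.

\paragraph{Case 2: $\pi_s<s^{-4}$ for all $2\le s\le b$.}
Let $u=\sqrt{\pi_2}<1/4$. For $s\ge2$ we have $\pi_s\le\sqrt{\pi_2s^{-4}}=u/s^2$. Thus $1-\pi_1\le u$ and $\ln(1/\pi_1)\le2u$.

Take $S=\{1,2\}$, $a_1=1$, $a_2=\sqrt u$ and $\eta=\frac12\ln(1/u)>\ln2$. Then $u\le y_2/y_1\le1$, so $y_1\ge1/2$ and $y_2\ge u/2$. Therefore
\[
\eta(1-y_1)\ge\frac u3\ge\frac16\ln\frac1{\pi_1}
\qquad\text{and}\qquad
\eta(1-y_2)\ge\frac\eta2=\frac18\ln\frac1{\pi_2}.
\]
So \eqref{eq:goal} holds in both cases. \qed

\subsection{Deterministic algorithms}

We now prove the second bound of Theorem~\ref{thm:lb}. Let $U$ be the given trap. The subtree $U_v$ at each node $v$ is a trap for a cluster $C_v$, and these clusters are nested along the tree.

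\paragraph{The task sequence.}
For a state $x$, walk down from the root, always entering the first child $v$ with $x\notin F(U_v)$. Such a child exists by Observation~\ref{obs:rec}. Let $\varphi(x)$ be the leaf reached. When the algorithm is in state $x$, the adversary issues the task of $v=\varphi(x)$. As $x\notin F(U_v)$, the algorithm pays at least $W_{\ell(v)+1}$.

The choice at a node of level $j$ depends only on the level-$(j-1)$ cluster of $x$. So if $\varphi(x)\ne\varphi(x')$ and their lowest common ancestor has level $j$, then moving from $x$ to $x'$ costs at least $W_j$.

\paragraph{The offline solutions.}
For each leaf $q$ we define a labeling $\alpha_q$ of all other leaves. For every non-root node $g$ on the path to $q$ and every sibling $g'$ of $g$, label $U_{g'}$ feasibly inside $C_g$. This is possible because $C_g\subseteq F(U_{g'})$.

The labeling $\alpha_q$ satisfies (F1) and (F2). Indeed, consider two leaves that do not lie in the same $U_{g'}$. Their lowest common ancestor is on the path to $q$, and both labels lie in the cluster of its child on that path.

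We maintain $N-1$ offline solutions, named by the leaves other than $v=\varphi(x)$. The solution named $q$ serves $\tau_v$ in state $\alpha_q(v)$, with service cost at most $W_{\ell(v)}$.

Suppose that the algorithm moves to $x'$ and $v'=\varphi(x')\ne v$. Let $z$ be the lowest common ancestor of $v$ and $v'$, and let $j$ be its level. Each solution named $q\ne v'$ moves to $\alpha_q(v')$, at cost at most $W_{j-1}$ by (F2). The solution named $v'$ is renamed $v$ and moves from $\alpha_{v'}(v)$ to $\alpha_v(v')$. Both states lie in $C_z$, so this costs at most $W_j$.

In each step, the offline solutions together pay at most $1+o(1)$ times what the algorithm pays. Their initial placement has bounded cost, and the cost of the algorithm grows without bound. Comparing with the cheapest of them gives $\Det(\cS^p)\ge(1-o(1))(N-1)$. \qed

\section{A Dichotomy Theorem for Service Patterns}\label{sec:dichotomy}

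We show that traps are the only reason for infeasibility.

\begin{theorem}[Dichotomy theorem]\label{thm:dichotomy}
Let $P$ be a pattern and $C$ a cluster, both of level $\ell$. Either $C\subseteq F(P)$, or some trap for $C$ maps into $P$.
\end{theorem}

We first derive the consequence that we need.

\begin{corollary}\label{cor:trap}
The Helly number satisfies $h\le|X|$. If $h\ge2$, there is a trap for $X$ with at least $h$ leaves.
\end{corollary}
\begin{proof}
Let $P$ be an infeasible pattern of level $L$, and let $U$ be a trap for $X$ that maps into $P$. The image of $U$ is a subpattern $P'$ with at most as many leaves as $U$, and so with at most $|X|$. By Observation~\ref{obs:map}, $F(P')\subseteq F(U)=\emptyset$. Thus $h\le|X|$.

If $h\ge2$, we can choose $P$ so that each of its infeasible subpatterns has at least $h$ leaves. Then so does $U$.
\end{proof}

Together with Theorem~\ref{thm:lb}, this proves parts (ii) and (iii) of Theorem~\ref{thm:helly}, both of which are trivial for $h=1$.

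\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We use induction on $\ell$. Suppose that $C\not\subseteq F(P)$, so that $C\cap F(P)=\emptyset$. If $P$ is a leaf, it is itself a trap for $C$.

Otherwise, let $\cQ$ be the set of all patterns of level $\ell-1$ that map into some child of $P$. For $Q\in\cQ$ put $K(Q)=C\setminus F(Q)$, and let $\cK=\{K(Q):Q\in\cQ\}$. This is a finite family of subsets of $C$. It covers $C$ by Observation~\ref{obs:rec}, since $\cQ$ contains the children of $P$. Choose a cover $K_1,\dots,K_b\in\cK$ of $C$ that minimizes
\[
\sum_{i=1}^b(|C|+1)^{|K_i|}.
\]

We claim that each $K_i$ contains a state $x_i$ with two properties:
\begin{enumerate}[(1)]
\item $x_i\notin K_j$ for all $j\ne i$;
\item no member of $\cK$ that is a proper subset of $K_i$ contains $x_i$.
\end{enumerate}
If not, the states of $K_i$ with property (1) can be covered by at most $|C|$ members of $\cK$, each a proper subset of $K_i$. Replacing $K_i$ by these sets gives a cover with a smaller sum, a contradiction.

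Let $C_i\subseteq C$ be the level-$(\ell-1)$ cluster of $x_i$, and choose $Q_i\in\cQ$ with $K(Q_i)=K_i$. Since $x_i\notin F(Q_i)$, the induction hypothesis gives a trap $U_i$ for $C_i$ that maps into $Q_i$. Then $U_i\in\cQ$, and Observation~\ref{obs:map} gives $K(U_i)\subseteq K_i$. Also $x_i\in K(U_i)$. By (2), it follows that $K(U_i)=K_i$.

Let $U$ be the pattern of level $\ell$ with children $U_1,\dots,U_b$. It maps into $P$. The sets $K(U_i)$ cover $C$, so $F(U)\cap C=\emptyset$ by Observation~\ref{obs:rec}. For $j\ne i$, property (1) gives $x_i\in F(U_j)$, and hence $C_i\subseteq F(U_j)$. So $U$ is a trap for $C$.
\end{proof}

\section{Upper Bounds by Derandomization}\label{sec:ub}

\subsection{Ultrametrics}

Part (i) of Theorem~\ref{thm:helly} is immediate from the next lemma.

\begin{lemma}\label{lem:derand}
Let $\cS$ have Helly number $h$. For every randomized online algorithm $A$ there is a deterministic online algorithm $B$ such that, for every task sequence $\sigma$,
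\[
\cost_B(\sigma)\le36h\cdot\E\cost_A(\sigma)+w_L .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(3h)$. Draw the randomness of $A$ once, and let $x_\sigma$ be its state after the sequence $\sigma$. In this way all $x_\sigma$ are defined on one probability space. For nonempty $\sigma$, let $\tau_\sigma$ be its last task and $\sigma^-$ the sequence without it.

\medskip\noindent\emph{Ranks.}
For $\lambda>0$, let $M_\lambda(\sigma)$ be the expected number of steps of $\sigma$ in which $A$ pays at least $\lambda$. Call $\sigma$ a \emph{$\lambda$-break} if
\[
\lfloor M_\lambda(\sigma)/\varepsilon\rfloor>\lfloor M_\lambda(\sigma^-)/\varepsilon\rfloor .
\]
For $1\le\ell\le L$, let $\lambda_\ell$ be the integer power of two with $\lambda_\ell\le w_\ell<2\lambda_\ell$. The \emph{rank} $\rk(\sigma)$ is the largest $\ell$ for which $\sigma$ is a $\lambda_\ell$-break, or $0$ if there is none.

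At most $M_\lambda(\sigma)/\varepsilon$ prefixes of $\sigma$ are $\lambda$-breaks. Moreover, the powers of two not exceeding a number $c$ sum to at most $2c$. Summing over the nonempty prefixes $\sigma'$ of $\sigma$, and over powers of two $\lambda$, we get
\begin{equation}\label{eq:ranks}
\sum_{\sigma'}w_{\rk(\sigma')}\le\sum_\lambda\frac{2\lambda M_\lambda(\sigma)}{\varepsilon}\le12h\cdot\E\cost_A(\sigma).
\end{equation}

\medskip\noindent\emph{The patterns.}
Fix a horizon $T$, and consider the tree of all sequences of length at most $T$. Give the edge between $\sigma^-$ and $\sigma$ the rank $\rk(\sigma)$. For $1\le j\le L$, a \emph{$j$-block} is a component that remains after deleting all edges of rank at least $j$.

We form a forest whose internal nodes of level $j$ are the $j$-blocks. For $j<L$, the parent of a $j$-block is the $(j+1)$-block containing it. Each nonempty $\sigma$ with $\rk(\sigma)<L$ becomes a leaf of level $\rk(\sigma)$ with task $\tau_\sigma$. Its parent is the $(\rk(\sigma)+1)$-block containing $\sigma$. After discarding the blocks with no such leaf below them, we have a collection of patterns of level $L$.

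\medskip\noindent\emph{Feasibility.}
To show that these patterns are feasible, it suffices to label any set of at most $h$ leaves of one of them. List these leaves in depth-first order, and label each leaf $\sigma$ by the random state $x_\sigma$.

Condition (F1) fails at a leaf $\sigma$ of level $\ell$ only if $A$ pays at least $w_{\ell+1}\ge\lambda_{\ell+1}$ in the last step of $\sigma$. As $\sigma$ is not a $\lambda_{\ell+1}$-break, this has probability less than $\varepsilon$.

Next, let $\sigma,\sigma'$ be consecutive in the list, with lowest common ancestor of level $j$. They lie in one $j$-block. So the two paths from their longest common prefix to $\sigma$ and to $\sigma'$ have no edges of rank at least $j$, and $M_{\lambda_j}$ increases by less than $\varepsilon$ along each. With probability more than $1-2\varepsilon$, all moves of $A$ on these paths are shorter than $\lambda_j\le w_j$. In that case $d(x_\sigma,x_{\sigma'})<w_j$, by the ultrametric inequality.

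The total failure probability is less than $3h\varepsilon=1$. So some outcome satisfies (F1) for all listed leaves and (F2) for consecutive ones. It then satisfies (F2) for all pairs. Indeed, the leaves between two given leaves in the list lie below their lowest common ancestor, and the ultrametric inequality applies again.

\medskip\noindent\emph{The algorithm.}
Let $y_\sigma$ be the labels in feasible labelings of the patterns. If $\rk(\sigma)=L$, let $y_\sigma$ be any state where $\tau_\sigma$ is finite. Then
\begin{equation}\label{eq:labels}
\tau_\sigma(y_\sigma)\le w_{\rk(\sigma)}
\qquad\text{and, if }|\sigma|\ge2,\qquad
d(y_{\sigma^-},y_\sigma)\le w_{\rk(\sigma^-)}+w_{\rk(\sigma)} .
\end{equation}
To check the second inequality, let $j$ be the larger of the two ranks. If $j=L$, it is trivial. Otherwise both leaves lie below the same $(j+1)$-block, so their labels are at distance at most $w_j$.

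For every $T$ there is a nonzero, finite number of assignments satisfying \eqref{eq:labels}. By K\H{o}nig's lemma, one assignment satisfies it for all finite sequences. Algorithm $B$ moves to $y_\sigma$ after seeing $\sigma$. Its first move costs at most $w_L$, and by \eqref{eq:labels} its remaining cost is at most three times the left side of \eqref{eq:ranks}.
\end{proof}

This completes the proofs of Theorems~\ref{thm:helly} and~\ref{thm:main}.

\subsection{Weighted products}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Fix one of the metrics. Absorbing the weights and the exponent into the $d_i$, write it as $\sum_id_i$. After multiplying the $d_i$ by factors arbitrarily close to $1$, we may assume that no positive distance occurs in two different spaces $X_i$. This changes the competitive ratio by a factor arbitrarily close to $1$.

Let $\cS$ be the system with the given requests on the ultrametric $d=\max_id_i$, and let $h$ be its Helly number. For two distinct states, exactly one $i$ attains the maximum. Hence $\sum_id_i^{\,p}=(1+o(1))\,d^{\,p}$ as $p\to\infty$. The metrics on the left are among those in the hypothesis, so Theorem~\ref{thm:helly}(ii) gives $h\le e^{24\rho}$.

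For $\rho'>\rho$, let $A$ be a $\rho'$-competitive algorithm for $\sum_id_i$. View it as an algorithm for $\cS$, and apply Lemma~\ref{lem:derand}. Since $d\le\sum_id_i\le kd$, the resulting deterministic algorithm is $36kh\rho'$-competitive for $\sum_id_i$. Letting $\rho'\to\rho$ proves the theorem.
\end{proof}

\section{Concluding Remarks}

Three questions remain. First, we have not optimized the constant $24$ in Theorem~\ref{thm:main}. Paging shows that it cannot be less than $1$. Is paging extremal, so that the correct bound is $e^{(1+o(1))\rho}$?

Second, our results do not cover general metrics, whose powers need not be metrics. For server problems that are defined on every metric space, one can still ask whether the worst deterministic ratio is at most exponential in the worst randomized one.

Finally, the algorithm of Lemma~\ref{lem:derand} is obtained by compactness and is not efficient. It would be useful to have an explicit rule with the same guarantee.

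\end{document}
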